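\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mob}{mob}

\begin{document}
\title[The least number of hidden periodic orbits]{The least number of periodic orbits hidden at a fixed point of a holomorphic mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic germ of $(\C^n,0)$ such that $0$ is an isolated fixed point of $f^M$, and let $\mathcal O_M(f,0)$ be the number of orbits of period $M$ hidden at $0$. G.~Y.~Zhang asked which linear parts force $\mathcal O_M(f,0)\ge2$, and answered the question for $n=2$.

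We answer it for every $n$, by an explicit arithmetic condition on the eigenvalues. We also give a formula for the least value of $\mathcal O_M(f,0)$ among germs with any prescribed linear part. For $n=2$ we find the whole set of values. It is read off from a continued fraction, and it has a gap for exactly one family of matrices.
\end{abstract}
\maketitle

\section{Introduction and the main theorems}

Let $\mathcal O(\C^n,0,0)$ be the set of holomorphic germs $(\C^n,0)\to(\C^n,0)$, and fix an integer $M>1$. A germ in one variable whose multiplier is a primitive $M$-th root of unity satisfies either $f^M=id$ or $f^M(z)=z+az^{kM+1}+\cdots$ with $a\ne0$. In the second case a perturbation releases $k$ orbits of period $M$ from the origin, and every $k\ge1$ occurs. In several variables the linear part restricts this number much more.

Let $f\in\mathcal O(\C^n,0,0)$, and suppose that $0$ is an isolated fixed point of $f^M$. For $d\mid M$ let $\mu_{f^d}(0)$ be the zero order of $f^d-id$ at $0$. With $\mob$ denoting the M\"obius function, put
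\begin{equation}\label{dold}
\mathcal O_M(f,0)=\frac1M\sum_{d\mid M}\mob(M/d)\,\mu_{f^d}(0).
\end{equation}
The sum is Dold's index \cite{Do}, and it has the following meaning \cite{Z1,Z2}. There are holomorphic mappings $g$ arbitrarily close to $f$ such that all fixed points of $g^M$ near $0$ are simple. Every such $g$ close enough to $f$ has exactly $\mathcal O_M(f,0)$ orbits of period $M$ near $0$.

The \emph{$M$-spectrum} of an $n\times n$ matrix $A$ is the list $\Lambda=(\lambda_1,\dots,\lambda_r)$ of its eigenvalues with $\lambda^M=1$, each written once for each of its Jordan blocks. We write $m_i$ for the order of $\lambda_i$. By the work of Shub and Sullivan \cite{SS}, Chow, Mallet-Paret and Yorke \cite{CMY}, and Zhang \cite{Z1}, $\mathcal O_M(f,0)\ge1$ if and only if $A=Df(0)$ satisfies the following condition.

\begin{condition}\label{cond}
The $M$-spectrum of $A$ generates the group of all $M$-th roots of unity.
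\end{condition}

The next question is Problem 1.1 of \cite{Z2}.

\begin{problem}\label{prob}
Which matrices $A$ satisfying Condition \ref{cond} force $\mathcal O_M(f,0)\ge2$ whenever $Df(0)=A$?
\end{problem}

The main theorem of \cite{Z2} solves it for $n=2$. Zhang studied higher dimensions in \cite{Z3,Z4}. According to its abstract, \cite{Z4} gives a sufficient condition for $\mathcal O_M(f,0)\ge2$ when the orders of the eigenvalues are distinct primes. (The full texts of these two papers were not available to us.) Gorbovickis \cite{Go} and Qiao, Qu and Zhang \cite{QQZ} reduced the computation of $\mathcal O_M(f,0)$ for a given germ to zero orders of resonant mappings. Building on this, Qiao and Qu \cite{QQ} classified the \emph{universal} matrices, for which the sequence $(\mathcal O_M(f,0))_{M\geq 1}$ obeys only the restrictions found in \cite{Z1}. We know of no earlier solution of Problem \ref{prob} for $n\ge3$, and of no earlier determination of the least value of $\mathcal O_M(f,0)$ for all matrices, even for $n=2$.

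\begin{definition}
Let $\zeta$ be a primitive $m$-th root of unity, $m>1$. Let $1=d_0<d_1<\dots<d_{l+1}$ be integers, each dividing the next. The list $(\zeta^{d_0},\dots,\zeta^{d_l})$ is called
\begin{itemize}
\item a \emph{chain of order $m$} if $d_{l+1}=m$ and $l\ge0$;
\item a \emph{loop of order $m$} if $d_{l+1}=m+1$ and $l\ge1$.
\end{itemize}
An $M$-spectrum is \emph{exceptional} if it has both of the following properties.

(e1) Its entries different from $1$ can be partitioned into chains and loops whose orders are pairwise relatively prime and have product $M$.

(e2) The number of its entries equal to $1$ is at most the number of these chains.
\end{definition}

Our main theorem solves Problem \ref{prob} in all dimensions.

\begin{theorem}\label{T1}
Let $M>1$, and let $A$ be an $n\times n$ matrix satisfying Condition \ref{cond}. The following are equivalent.

{\rm(A)} $\mathcal O_M(f,0)\ge2$ for every $f\in\mathcal O(\C^n,0,0)$ with $Df(0)=A$ for which $0$ is an isolated fixed point of $f^M$.

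{\rm(B)} The $M$-spectrum of $A$ is not exceptional.
\end{theorem}

\begin{remark}
For $n=2$ the exceptional spectra are the following:
\begin{itemize}
\item $(\zeta)$, with $\zeta$ of order $M$;
\item $(\zeta,\zeta^d)$, with $\zeta$ of order $M$, $1<d\le M$, and $d\mid M$ or $d\mid M+1$;
\item the pairs whose orders are relatively prime and have product $M$.
\end{itemize}
The remaining spectra are those in (b1)--(b4) of \cite{Z2}. The planar answer does not decide the general one. If $\zeta$ has order $M=6$, then any two entries of $(\zeta,\zeta^2,\zeta^3)$ form an exceptional list, but the three together do not.

The universal matrices of \cite{QQ} account for a single chain, together with at most one entry $1$ and at most one further entry of relatively prime order.
\end{remark}

We can also replace the threshold $2$ by any other. Let $\mathcal V_M(A)$ be the set of values of $\mathcal O_M(f,0)$ for the germs $f$ considered in (A). If $r=1$, it consists of all positive integers, by Proposition \ref{red} below and the one-variable case.

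Suppose that $r=2$. Put $D=\gcd(m_1,m_2)$ and $n_i=m_i/D$. If $D>1$, define $q$ by $\lambda_2^{n_2}=\lambda_1^{n_1q}$ and $0<q<D$, and expand
\[
\frac Dq=b_1-\cfrac1{b_2-\cfrac1{\ddots-\cfrac1{b_s}}}\,,\qquad b_j\ge2.
\]
If $D=1$, put $s=0$. The \emph{reduced string} is obtained from $(b_1,\dots,b_s)$ by deleting $b_1$ if $m_1=M$, and deleting $b_s$ if $m_2=M$.

\begin{theorem}\label{T2}
Let $A$ satisfy Condition \ref{cond} and have $M$-spectrum $(\lambda_1,\lambda_2)$.

{\rm(a)} If $\lambda_1=\lambda_2$, then $\mathcal V_M(A)=\{k:k\ge M+2\}$.

{\rm(b)} If $m_1=m_2=M$ and $s=2$, then $\mathcal V_M(A)=\{1\}\cup\{k:k>\min(b_1,b_2)\}$.

{\rm(c)} In all other cases $\mathcal V_M(A)=\{k:k\ge e\}$. Here $e=1$ if the reduced string is empty, and otherwise
\[
e=2+\sum(b_j-2),
\]
the sum being taken over the reduced string.
\end{theorem}

For example, let $M=13$ and $\lambda_2=\lambda_1^5$. The string is $(3,3,2)$, so the values are $3,4,5,\dots$. The cases of (c) with $e=1$ are contained in \cite{Go,QQ}.

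For general $r$, put $N=1+\prod_i(m_i+1)$. For $i\in I\subset\{1,\dots,r\}$, let $S_i^I$ be the set of $\alpha\in\mathbb Z_{\ge0}^I$ such that either $|\alpha|=N$, or $2\le|\alpha|<N$ and $\prod_{j\in I}\lambda_j^{\alpha_j}=\lambda_i$. Let $e_I$ be $(\#I)!$ times the mixed covolume of the polyhedra $\operatorname{conv}(S_i^I)+\mathbb R_{\ge0}^I$, $i\in I$, and put $e_\emptyset=1$. The mixed covolume is the polarization, with respect to Minkowski addition, of the volume of the complement in the orthant.

\begin{theorem}\label{T3}
If $A$ satisfies Condition \ref{cond}, then
\[
\min\mathcal V_M(A)=\frac1M\sum_{d\mid M}\mob(M/d)\,e_{I(d)},\qquad I(d)=\{i:\lambda_i^d=1\}.
\]
\end{theorem}

In Section \ref{S2} we express $\mathcal O_M(f,0)$ as the dimension of one eigenspace in a local algebra. Section \ref{S3} contains the estimates for this dimension on which the main theorem rests. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}, and the two implications of Theorem \ref{T1} in Sections \ref{S5} and \ref{S6}.

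\section{A description of $\mathcal O_M(f,0)$ via local algebras, and some examples}\label{S2}

Let $R=\C\{x_1,\dots,x_r\}$, with maximal ideal $\m$. For $F\in\mathcal O(\C^r,0,0)$ with an isolated zero, put $Q(F)=R/(F_1,\dots,F_r)$. Its dimension $\pi(F)$ is the zero order of $F$.

The next proposition is the analogue for periodic points of the description of equivariant Milnor algebras by Wall \cite{Wa} and Roberts \cite{Ro}. The use of the space of periodic sequences, here and in Proposition \ref{red}, is standard in bifurcation theory; see \cite{CV}.

\begin{proposition}\label{eig}
Let $0$ be an isolated fixed point of $f^M$, and let $f^*$ be the operator on $Q(f^M-id)$ given by composition with $f$. For every primitive $M$-th root of unity $\gamma$,
\[
\mathcal O_M(f,0)=\dim\ker(f^*-\gamma).
\]
\end{proposition}

\begin{proof}
On $W=(\C^n)^{\mathbb Z/M}$ define
\[
\sigma(X)_j=X_{j+1},\qquad \Phi_f(X)_j=f(X_j)-X_{j+1}.
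\]
These mappings commute. Eliminating $X_1,\dots,X_{M-1}$ gives an isomorphism $Q(\Phi_f)\cong Q(f^M-id)$ that carries $\sigma^*$ to $f^*$.

Choose a small closed ball $B$ about $0$ such that $0$ is the only zero of $\Phi_f$ in $B^M$. Choose $g$ close to $f$ as described after \eqref{dold}, and put $g_t=f+t(g-f)$ for $|t|<2$. No $\Phi_{g_t}$ vanishes on the boundary of $B^M$. So the complex space $\{(X,t):\Phi_{g_t}(X)=0\}$ is finite over the disc $|t|<2$. It is a complete intersection, hence flat over the disc. The direct image of its structure sheaf is therefore locally free. The $\gamma$-eigensheaf of $\sigma^*$ is a direct summand, so it is locally free too.

The fibre of the direct image at $t=0$ is $Q(\Phi_f)$. The fibre at $t=1$ is the space of functions on the fixed points of $g^M$ near $0$. In this space an orbit of period $m$ contributes each $m$-th root of unity once as an eigenvalue. Thus the multiplicity of $\gamma$ is the number of orbits of period $M$.
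\end{proof}

Let $\Lambda=(\lambda_1,\dots,\lambda_r)$ be a list of roots of unity generating a group $\Gamma$ of order $M$. We use the same letter for the diagonal matrix with these entries. The \emph{weight} of a monomial $x^\alpha$ is $\lambda^\alpha=\prod\lambda_i^{\alpha_i}$. A series has weight $\gamma$ if all its monomials do, and it is \emph{invariant} if it has weight $1$. A monomial is \emph{nonlinear} if its degree is at least $2$.

A germ $F$ is \emph{admissible} for $\Lambda$ if it has an isolated zero and each $F_i$ lies in $\m^2$ and has weight $\lambda_i$. An example is $F_i=x_i^{m_i+1}$. For admissible $F$, the algebra $Q(F)$ is the direct sum of its parts $Q(F)_\gamma$ of weight $\gamma$. We put
\[
\omega(F)=\dim Q(F)_\gamma\quad(\gamma\text{ a generator of }\Gamma),\qquad \nu(\Lambda)=\min_F\omega(F).
\]
The proof of the next proposition, with $A=\Lambda$, shows that $\omega(F)$ does not depend on the generator. The proposition is an equivariant form of the reductions in \cite{Go,QQZ}.

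\begin{proposition}\label{red}
Let $A$ satisfy Condition \ref{cond} and have $M$-spectrum $\Lambda$. Then
\[
\mathcal V_M(A)=\{\omega(F):F\text{ admissible for }\Lambda\}.
\]
Moreover, let $V_d$ be the fixed subspace of $\Lambda^d$, and put $\pi(F|_{V_d})=1$ if $V_d=0$. Then
\begin{equation}\label{mob}
M\omega(F)=\sum_{d\mid M}\mob(M/d)\,\pi(F|_{V_d}).
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be given. For $\theta^M=1$, the $\theta$-eigenspace of $\sigma$ consists of the sequences $(\theta^jv)_j$, and $D\Phi_f(0)$ acts on it as $A-\theta$. So the kernel $K$ of $D\Phi_f(0)$ is a copy of $\C^r$ on which $\sigma$ acts as $\Lambda$. The same is true of a $\sigma$-invariant complement $K'$ of the image.

By the implicit function theorem, the component of $\Phi_f$ in the image vanishes exactly on a $\sigma$-invariant graph over $K$, tangent to $K$. The component in $K'$, restricted to this graph, is an admissible germ $F$. We have $Q(F)\cong Q(\Phi_f)$, with $\Lambda^*$ corresponding to $\sigma^*$. Proposition \ref{eig} gives $\mathcal O_M(f,0)=\omega(F)$.

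Conversely, let $F$ be admissible, and put $A$ in Jordan form. On the blocks with $\lambda^M\ne1$ we take $f$ to be linear. These blocks do not affect $Q(f^M-id)$, so we omit them. Let $y_{i,1},\dots,y_{i,k_i}$ be the coordinates of the $i$-th remaining block, and define
\[
f_{i,j}=\lambda_iy_{i,j}+y_{i,j+1}\quad(j<k_i),\qquad
f_{i,k_i}=\lambda_iy_{i,k_i}+F_i(y_{1,1},\dots,y_{r,1}).
\]
Then $f$ commutes with the diagonal part $S$ of $A$. So $g=S^{-1}f$ satisfies $g^M=f^M$, and $U=Dg(0)$ is unipotent. As in \cite{SS}, we sum the identities
\[
g^{j+1}(y)-g^j(y)=\Big(\int_0^1Dg^j\big(y+t(g(y)-y)\big)\,dt\Big)(g(y)-y)
\]
and obtain $g^M-id=C\cdot(g-id)$, where $C(0)=I+U+\dots+U^{M-1}$ is invertible. Hence the components of $f^M-id$ generate the same ideal as those of $f-S$. The quotient by this ideal is $Q(F)$, and $f^*$ acts on it as $\Lambda^*$. Again $\mathcal O_M(f,0)=\omega(F)$.

Finally, let $d\mid M$. Dividing $Q(f^M-id)$ by the ideal generated by all $(f^*)^dh-h$ gives $Q(f^d-id)$. The same operation applied to $Q(F)$ gives $Q(F|_{V_d})$. So \eqref{mob} follows from \eqref{dold}.
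\end{proof}

\begin{example}
If $\zeta$ has order $7$, then $(\zeta,\zeta^2,\zeta^4)$ is a loop. Take
\[
f=(\zeta x+z^2,\ \zeta^2y+x^2,\ \zeta^4z+y^2).
\]
Then $Q(F)=\C\{x,y,z\}/(x^2,y^2,z^2)$. Its only nonzero monomial of weight $\zeta$ is $x$, so $\mathcal O_7(f,0)=1$.
\end{example}

\begin{example}
Let $\rho=e^{2\pi i/3}$ and $M=6$. The list $(-1,\rho,1,1)$ has two chains and is exceptional. For
\[
f=(-x+xu,\ \rho y+yv,\ u+x^2-u^2,\ v+y^3-v^2)
\]
the part of $Q(F)$ of weight $-\rho$ is spanned by $xy$, so $\mathcal O_6(f,0)=1$. The shorter list $(-\rho,1,1)$ has only one chain and is not exceptional.
\end{example}

\section{Some basic estimates for $\nu(\Lambda)$}\label{S3}

\begin{lemma}\label{semi}
Let $F$ have an isolated zero, let $N>\pi(F)$, and let $\tilde F\in\mathcal O(\C^r,0,0)$.

{\rm(i)} If $\tilde F\equiv F$ modulo $\m^N$, then the components of $F$ and of $\tilde F$ generate the same ideal.

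{\rm(ii)} Suppose that $F_i$ and $\tilde F_i$ have weight $\lambda_i$, and that their Taylor coefficients of degree less than $N$ are sufficiently close. Then $\tilde F$ has an isolated zero, and $\dim Q(\tilde F)_\gamma\le\dim Q(F)_\gamma$ for all $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $\dim R/((\tilde F)+\m^N)<N$. Then $(\tilde F)+\m^j=(\tilde F)+\m^{j+1}$ for some $j<N$, and Nakayama's lemma gives $\m^j\subset(\tilde F)$. This proves (i).

The dimension of each weight part of $R/((\tilde F)+\m^N)$ is the corank of a matrix that depends linearly on the Taylor coefficients. It is therefore upper semicontinuous, even in the Zariski topology. Together with the first paragraph, this proves (ii).
\end{proof}

Monotonicity in the linear part was used in \cite{QQ}. We need it in the following two forms.

\begin{lemma}\label{mono}
If a sublist $\Lambda'$ of $\Lambda$ generates the same group, then $\nu(\Lambda')\le\nu(\Lambda)$.
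\end{lemma}

\begin{proof}
It suffices to delete one entry, say $\lambda_r$. Take $F$ with $\omega(F)=\nu(\Lambda)$, and replace $F_r$ by $F_r+\varepsilon x_r$ with $\varepsilon\ne0$ small. The equation $F_r+\varepsilon x_r=0$ has a solution $x_r=\varphi(x_1,\dots,x_{r-1})$ of weight $\lambda_r$, with $\varphi\in\m^2$. Substituting it in the other components gives an admissible germ for $\Lambda'$. Its local algebra is that of the perturbed germ, so Lemma \ref{semi} applies.
\end{proof}

\begin{lemma}\label{remove}
Let $\Lambda=(\Lambda',\zeta)$, where $\Lambda'$ is nonempty and has no entry $1$. Suppose that the order $m>1$ of $\zeta$ is relatively prime to the order of the group $\Gamma'$ generated by $\Lambda'$. Then $\nu(\Lambda')\le\nu(\Lambda)$.
\end{lemma}

\begin{proof}
Let $x$ denote the variables of $\Lambda'$, let $z$ be the variable of $\zeta$, and put $u=z^m$. A series with weight in $\Gamma'$ is a series in $(x,u)$, and a series with weight in $\zeta\Gamma'$ is $z$ times such a series. So an admissible germ with $\omega(F)=\nu(\Lambda)$ has the form
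\[
F=\big(G(x,u),\ z\,h(x,u)\big),
\]
where $h$ is invariant and $h(0)=0$. For a generator $\gamma'$ of $\Gamma'$, multiplication by $z$ identifies $(\C\{x,u\}/(G,h))_{\gamma'}$ with $Q(F)_{\gamma'\zeta}$. Note that $\gamma'\zeta$ generates $\Gamma$.

By Lemma \ref{semi} we may add $\varepsilon u$ to $h$, and so assume $\partial h/\partial u(0)\ne0$. Solve $h=0$ by an invariant series $u=\varphi(x)$ with $\varphi(0)=0$. Since $\Lambda'$ has no entry $1$, no component of $G$ contains a pure power of $u$. Therefore $G(x,\varphi(x))$ has no linear part. It is admissible for $\Lambda'$, and its value of $\omega$ is $\nu(\Lambda)$.
\end{proof}

Let $\B$ be a finite set of monomials whose common weight is a generator $\gamma$ of $\Gamma$. A \emph{relation} of $\B$ is a pair $(x_i,X)$, where $X$ is a monomial such that $XY\in\B$ for some nonlinear monomial $Y$ of weight $\lambda_i$.

\begin{lemma}\label{count}
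If $\B$ has $\rho$ relations, then $\nu(\Lambda)\ge\#\B-\rho$.
\end{lemma}

\begin{proof}
Let $F$ be admissible. Taking the coefficients of the monomials in $\B$ maps the series of weight $\gamma$ onto $\C^{\B}$. The image of $XF_i$ is zero unless $(x_i,X)$ is a relation. So the image of the ideal $(F)$ has dimension at most $\rho$.
\end{proof}

\begin{remark}\label{pos}
A monomial of weight $\gamma$ and least possible degree has no relation, since otherwise we could replace $Y$ by $x_i$. Thus $\nu(\Lambda)\ge1$, which recovers the existence theorem of \cite{Z1}.
\end{remark}

\section{Computing $\nu(\Lambda)$ via Newton polyhedra}\label{S4}

We use the local Bernstein--Kushnirenko theorem in the following form; see \cite{KK}. Let $S_1,\dots,S_p\subset\mathbb Z_{\ge0}^p$ be finite sets, each defining an $\m$-primary monomial ideal. Then polynomials with supports $S_1,\dots,S_p$ and generic coefficients have a zero at $0$ whose order is $p!$ times the mixed covolume of the polyhedra $\operatorname{conv}(S_i)+\mathbb R_{\ge0}^p$.

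\begin{proof}[Proof of Theorem \ref{T3}]
Take $F^0$ with $\omega(F^0)=\nu(\Lambda)$, and take $N'>\max(N,\pi(F^0))$. Consider the vector space of polynomial mappings $F$ of degree less than $N'$ whose components $F_i\in\m^2$ have weight $\lambda_i$. Each of the conditions
\[
\dim R/((F)+\m^{N'})<N,\qquad \dim\big(R/((F)+\m^{N'})\big)_\gamma\le\nu(\Lambda)
\]
defines a Zariski open set. The first set contains $(x_i^{m_i+1})_i$, and the second contains the truncation of $F^0$. By the proof of Lemma \ref{semi}, a generic $F$ is therefore admissible, with $\pi(F)<N$ and $\omega(F)=\nu(\Lambda)$.

Also $\pi(F|_{V_d})\le\pi(F)<N$. By Lemma \ref{semi}(i), we may change the terms of $F|_{V_d}$ of degree at least $N$ arbitrarily without changing its zero order. So $\pi(F|_{V_d})$ is the zero order of generic polynomials with supports $S_i^{I(d)}$, which is $e_{I(d)}$. Now apply \eqref{mob}.
\end{proof}

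In the rest of this section $r=2$. Exchanging $\lambda_1$ and $\lambda_2$ reverses the string $(b_j)$. So there are three cases to consider:
\[
\text{(I) }m_1,m_2<M;\qquad\text{(II) }m_2<m_1=M;\qquad\text{(III) }m_1=m_2=M.
\]
Put $h_i=F_i/x_i$. This function is holomorphic and vanishes at $0$ unless the other eigenvalue has order $M$. Write $(\,\cdot\,)$ for intersection numbers at $0$.

We can write $\pi(F|_{V_d})=1+a_1[m_1\mid d]+a_2[m_2\mid d]+a[M\mid d]$, where a bracket equals $1$ or $0$ according as the statement in it holds or fails, and the term $a_i$ is omitted if $m_i=M$. Then \eqref{mob} gives $M\omega(F)=a$. By additivity of intersection numbers,
\begin{equation}\label{three}
M\omega(F)=\begin{cases}(h_1\cdot h_2)&\text{in case (I)},\\ (h_1\cdot F_2)&\text{in case (II)},\\ (F_1\cdot F_2)-1&\text{in case (III)}.\end{cases}
\end{equation}

\subsection*{The shortest strings}
In case (I) with $s=0$, the germ $(x_1^{m_1+1},x_2^{km_2+1})$ has $\omega=k$.

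In case (II) with $s\le1$, we have $\lambda_2=\lambda_1^w$ with $w=M/m_2$. The germ $(x_1x_2^{km_2},\,x_1^w-x_2^{m_2+1})$ has $\omega=k$. In both cases all $k\ge1$ occur, as (c) asserts.

In case (III) we have $s\ge1$, and $s=1$ means that $\lambda_1=\lambda_2$. Then both components of $F$ lie in $\m^{M+1}$. So $\pi(F)\ge(M+1)^2$ and $\omega(F)\ge M+2$. For $k\ge0$, the germ
\[
\big(x_2(x_1^M-x_2^M),\ 2x_2^{M+1}+x_1^{(k+1)M+1}\big)
\]
has zero order $(k+1)M+1+M(M+1)$, so $\omega=M+2+k$. This proves (a).

From now on we assume that $s\ge1$ in case (I), and that $s\ge2$ in cases (II) and (III).

\subsection*{The Newton polygons}
The lattice $L=\{\beta\in\mathbb Z^2:\lambda^\beta=1\}$ has the basis $(m_1,0)$, $(-n_1q,n_2)$. Define vectors of the dual lattice $L^*$ by
\[
v_0=(0,1/n_2),\qquad v_1=(1/m_1,\,q/m_2),\qquad v_{j+1}=b_jv_j-v_{j-1}\quad(1\le j\le s).
\]
We use the following standard facts; see \cite[\S\S2.6, 3.4]{Fu}.

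We have $v_{s+1}=Dv_1-qv_0=(1/n_1,0)$. The $v_j$ are the successive lattice points on the compact edges of the convex hull of the nonzero points of $L^*$ in the quadrant. In particular, their description is symmetric in the two coordinates. Any two consecutive $v_j$ form a basis of $L^*$, and $v_1,\dots,v_s$ have positive coordinates.

For an integer sequence $c=(c_0,\dots,c_{s+1})$, put
\[
P(c)=\{\beta\in\mathbb R^2:\langle v_j,\beta\rangle\ge c_j\text{ for all }j\},\qquad k_j(c)=b_jc_j-c_{j-1}-c_{j+1}.
\]
Suppose that $k_j(c)\ge0$ for $1\le j\le s$. Then the vertices of $P(c)$ lie in $L$. For $1\le j\le s$ its \emph{$j$-th face}, on which $\langle v_j,\beta\rangle=c_j$, is a segment of $L$-length $k_j(c)$, and there are no other compact edges.

We need three sequences, the last two only for $s\ge2$:
\[
c^0=(0,1,\dots,1,0),\qquad c^+=(-1,0,1,\dots,1,0),\qquad c^-=(0,1,\dots,1,0,-1).
\]
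For these,
\begin{equation}\label{kj}
\begin{aligned}
k_j(c^0)&=b_j-2+[j=1]+[j=s],\\
k_j(c^-)&=b_j-2+[j=1]+[j=s-1]\quad(j<s),\qquad k_s(c^-)=0,
\end{aligned}
\end{equation}
and $c^+$ is the mirror image of $c^-$. Let $(c^1,c^2)$ be $(c^0,c^0)$ in case (I), $(c^0,c^+)$ in case (II), and $(c^-,c^+)$ in case (III).

\begin{lemma}\label{supp}
The exponents that are allowed in $h_i$ are exactly the points of $L\cap P(c^i)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $h_2$. Since $\lambda_2\neq1$ and $\lambda_2\neq\lambda_1$, the allowed exponents are the nonzero $\beta\in L$ with $\beta_1\ge0$ and $\beta_2\ge-1$. Those with $\beta_2\ge0$ form the set $L\cap P(c^0)$.

Exponents with $\beta_2=-1$ exist only if $n_2=1$, that is, if $m_1=M$. They are then the points $p+(jM,0)$ with $j\ge0$, where $p=(n_1q,-1)$. The numbers $\langle v_j,p\rangle$ begin with $-1,0,1$, and they increase because $b_j\ge2$. So these exponents lie in $P(c^+)$, which also contains $P(c^0)$. Conversely, a point of $L\cap P(c^+)$ is nonzero and satisfies $\beta_1\ge0$ and $\beta_2\ge-1$.
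\end{proof}

Call $F_1$ \emph{generic} if $h_1$ has nonzero coefficients at the vertices of $P(c^1)$ and its edge polynomials have only simple nonzero roots. Fix such an $F_1$.

For $1\le j\le s$, let $(\xi,\eta)$ be the basis of $L$ dual to $(v_j,v_{j+1})$. Then $X=x^\xi$ and $Y=x^\eta$ are coordinates on the quotient of $(\C^*)^2$ by the group generated by $\Lambda$. In these coordinates
\[
h_1=X^{c^1_j}\big(p_j(Y)+O(X)\big),
\]
where the Laurent polynomial $p_j$ has $k_j(c^1)$ simple nonzero roots. Each root $y$ gives a disc $C=\{Y=y+O(X)\}$ on which $h_1=0$. We call $C$ a \emph{branch of type $j$}, and write $\ord_C$ for the order in $X$ along $C$. Thus $\ord_Cx^\beta=\langle v_j,\beta\rangle$ for $\beta\in L$.

\begin{lemma}\label{branch}
If $F$ is admissible and $F_1$ is generic, then
\[
\omega(F)=\delta+\sum_C\ord_Ch_2,
\]
where the sum runs over all branches, $\delta=0$ in case {\rm(I)}, and $\delta=1$ otherwise.
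\end{lemma}

\begin{proof}
Put $H=h_1$ in cases (I) and (II), and $H=F_1$ in case (III). The Newton polygon of $H$ meets both axes. By the Newton--Puiseux theorem, the punctured germ of the curve $H=0$ is the union of the preimages of the punctured branches. Each preimage is an unramified covering of degree $M$. Hence
\[
(H\cdot F_2)-(H\cdot x_2)=M\sum_C\ord_Ch_2.
\]
In case (I) the left side is $(h_1\cdot h_2)$. Since $(m_1,0)$ is a vertex of $P(c^1)$, we have $(H\cdot x_2)=M$ in case (II) and $(H\cdot x_2)=M+1$ in case (III). Now use \eqref{three}.
\end{proof}

\begin{lemma}\label{tune}
Let $F_1$ be generic, let $c$ be $c^2$ or $c^0$, and let $C$ be a branch of a type $j$ with $c_j=1$. For every $k\ge0$ there is an $F_2$ such that $F$ is admissible, $\ord_Ch_2=1+k$, and $\ord_{C'}h_2=c_{j'}$ for every other branch $C'$, where $j'$ is the type of $C'$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of Laurent polynomials $h$ supported in $L\cap P(c)$ with $\ord_Ch\ge1+k$. Each required equality says that a certain linear functional on $\mathcal H$ does not vanish at $h_2$. It is therefore enough to satisfy the equalities one at a time.

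Let $g$ be a monomial on the $j$-th face of $P(c^0)$. It has order $1$ on $C$ and positive order on every branch. So $g^{1+k}$ satisfies the equality for $C$.

If $c_{j'}=0$, then $c=c^+$ and $j'=1$. The monomial $x^p$ has order $0$ on $C'$ and positive order on $C$. Subtracting a suitable polynomial in $g$ without constant term brings it into $\mathcal H$ and keeps its order on $C'$.

Now let $c_{j'}=1$. On Laurent polynomials supported in $L\cap P(c^0)$, let $\ell$ and $\ell'$ be the coefficients of the first-order terms along $C$ and $C'$. These functionals are nonzero, and we claim that they are not proportional.

If $j'=j$, then $k_j(c^1)\ge2$, so $k_j(c^0)\ge1$ by \eqref{kj}. The $j$-th face of $P(c^0)$ then contains two monomials with ratio $Y$, and $Y$ has different limits on $C$ and $C'$.

If $j'\ne j$, then by \eqref{kj} at least one of $k_j(c^0)$ and $k_{j'}(c^0)$ is positive. So the two faces of $P(c^0)$ are different. The monomials on which $\ell$ and $\ell'$ are nonzero are exactly those on the respective faces. This proves the claim.

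Hence some $h$ has $\ord_Ch\ge2$ and $\ord_{C'}h=1$. Subtracting a suitable polynomial in $g$ divisible by $g^2$ brings $h$ into $\mathcal H$ and keeps its order on $C'$.

We now have an $h_2$ with all the required orders. Add to it $x_2^{Km_2}$ with $K$ large. The orders do not change, and $F_2$ does not vanish identically on $x_1=0$. So $F_1$ and $F_2$ have no common component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It remains to prove (b), and (c) under the standing assumption on $s$.

Let $F$ be admissible. By Lemma \ref{semi} we can make $F_1$ generic without changing $F_2$ and without increasing $\omega$. Lemmas \ref{supp} and \ref{branch} then give
\[
\omega(F)\ge\delta+\sum_{j=1}^sk_j(c^1)\,c^2_j.
\]
By \eqref{kj} the right side equals
\[
2+\sum_{j=1}^s(b_j-2),\qquad 2+\sum_{j=2}^s(b_j-2),\qquad 2+\sum_{j=2}^{s-1}(b_j-2)
\]
in case (I), in case (II), and in case (III) with $s\ge3$, respectively. This is the number $e$.

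In these three situations there is a branch of type $j=1$, $j=s$ and $j=s-1$, respectively, and $c^2_j=1$. Lemma \ref{tune} with $c=c^2$ produces every value $e+k$ with $k\ge0$. This proves (c).

In (b) we have $M=b_1b_2-1$, $\lambda_2=\lambda_1^{b_2}$ and $\lambda_1=\lambda_2^{b_1}$. Suppose first that $F_1$ contains $x_2^{b_1}$ and $F_2$ contains $x_1^{b_2}$, as $F=(x_2^{b_1},x_1^{b_2})$ does. Give $x_1$ and $x_2$ the degrees $1$ and $b_2$. The lowest form of $F_2$ is a multiple of $x_1^{b_2}$. The lowest form of $F_1$ has degree $M+1$ and contains $x_2^{b_1}$. These forms have no common zero other than $0$. The weighted B\'ezout formula gives $\pi(F)=M+1$, so $\omega(F)=1$.

Suppose next that $F_2$ does not contain $x_1^{b_2}$. Then every exponent $\beta$ of $h_2$ satisfies $\langle v_1,\beta\rangle\ge1$. For generic $F_1$ there are $k_1(c^-)=b_1$ branches, all of type $1$. So, as above, $\omega(F)\ge1+b_1$. Lemma \ref{tune} with $c=c^0$ shows that all values from $1+b_1$ on occur.

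Symmetrically, if $F_1$ does not contain $x_2^{b_1}$, then $\omega(F)\ge1+b_2$, and all values from $1+b_2$ on occur. This proves (b).
\end{proof}

\begin{corollary}\label{pair}
Let $\zeta$ have order $M$, and let $1\le w<M$. If $\nu(\zeta,\zeta^w)=1$, then $w\ge2$, and $w$ divides $M$ or $M+1$.
\end{corollary}

\begin{proof}
Here $D/q=M/w$. By Theorem \ref{T2}, there are two possibilities. Either we are in case (II) with $s=1$, and then $w\ge2$ divides $M$. Or we are in case (III) with $s=2$, and then $w=b_2$ divides $M+1$.
\end{proof}

\section{Proof of the main theorem: (B) $\Rightarrow$ (A)}\label{S5}

By Proposition \ref{red} and Remark \ref{pos}, we must show that a list $\Lambda$ with $\nu(\Lambda)=1$ is exceptional. Every list obtained from $\Lambda$ by Lemmas \ref{mono} and \ref{remove} again has $\nu=1$. The proof has four parts.

\medskip\noindent
\textbf{Part 1.} \emph{Suppose that $\nu(\Lambda)=1$, that no entry is $1$, and that some entry $\zeta$ generates $\Gamma$. Then $\Lambda$ is a chain or a loop beginning with $\zeta$.}

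\begin{proof}
Write the other entries as $\zeta^{w_i}$ with $1\le w_i<M$. By Lemma \ref{mono} and Corollary \ref{pair}, each $w_i$ is at least $2$ and divides $M$ or $M+1$. It is therefore enough to show that if $w_1\le w_2$, then $w_2=jw_1$ for some $j\ge2$.

Suppose not, and pass to the list $(\zeta,\zeta^{w_1},\zeta^{w_2})$ with variables $z,x_1,x_2$. Give these variables the \emph{heights} $1,w_1,w_2$, so that a monomial of height $h$ has weight $\zeta^h$. Put
\[
B_i=\begin{cases}x_i^{(M+1)/w_i}&\text{if }w_i\mid M+1,\\ z\,x_i^{M/w_i}&\text{if }w_i\mid M.\end{cases}
\]
We make one exception. If $w_1\mid M$ and $w_2\equiv1\pmod{w_1}$, we put instead
\[
B_1=x_1^{(M+1-w_2)/w_1}x_2.
\]
In all cases $B_1$ and $B_2$ are distinct monomials of height $M+1$. Let $\B=\{z,B_1,B_2\}$.

A nonlinear divisor of $B_1$ or $B_2$ has height between $2$ and $M+1$. If its weight is $\zeta$, it is the whole monomial, and this gives the single relation $(z,1)$. If its weight is $\zeta^{w_i}$, its height must be $w_i$. We show that this does not happen.

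The nonlinear divisors of $B_2$ have height greater than $w_2$. Those of $B_1$ are of three kinds:
\begin{itemize}
\item $x_1^j$ with $j\ge2$, whose height exceeds $w_1$ and differs from $w_2$ by assumption;
\item $zx_1^j$ with $j\ge1$, whose height exceeds $w_1$ and differs from $w_2$, since this kind occurs only when $w_2\not\equiv1\pmod{w_1}$;
\item $x_1^jx_2$ with $j\ge1$, whose height exceeds $w_2$.
\end{itemize}
So $\B$ has one relation. Lemma \ref{count} gives $\nu\ge2$, a contradiction.
\end{proof}

\noindent
\textbf{Part 2.} \emph{Suppose that $\nu(\Lambda)=1$, and let $(\zeta_1,\dots,\zeta_t)$ be a minimal sublist generating $\Gamma$. Then the orders $M_1,\dots,M_t$ of its entries are pairwise relatively prime.}

\begin{proof}
Pass to this sublist, with variables $z_1,\dots,z_t$. By minimality, every monomial of weight $\zeta_j$ is divisible by $z_j$. So a nonlinear one has the form $z_jg'$, where $g'\ne1$ is an invariant monomial.

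Fix a generator $\gamma$. Among the monomials of weight $\gamma$, those that are minimal for divisibility have no relation. By Lemma \ref{count} there is only one of them, say $Z$. It divides every monomial of weight $\gamma$.

Call an invariant monomial $g\ne1$ \emph{irreducible} if it is not a product of two invariant monomials different from $1$. There are finitely many irreducible ones. Put
\[
\B=\{Z\}\cup\{Zg:g\text{ irreducible}\}.
\]
Suppose that $X\cdot z_jg'=Zg$, where $g'\neq1$ is invariant. Then $Xz_j$ has weight $\gamma$, so $Xz_j=Zg''$ with $g''$ invariant and $g'g''=g$. Hence $g''=1$ and $X=Z/z_j$. Thus $\B$ has at most $t$ relations.

By Lemma \ref{count} there are at most $t$ irreducible monomials. The $t$ powers $z_j^{M_j}$ are irreducible, so every invariant monomial is a product of them. This means that $\Gamma$ is the direct product of the groups $\Gamma_j=\langle\zeta_j\rangle$. Since $\Gamma$ is cyclic, their orders are pairwise relatively prime.
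\end{proof}

Fix such a sublist for the rest of the section, and put $Z=z_1\cdots z_t$. The weight of $Z$ generates $\Gamma=\Gamma_1\times\dots\times\Gamma_t$.

\medskip\noindent
\textbf{Part 3.} \emph{If $\nu(\Lambda)=1$, then {\rm(e1)} holds.}

\begin{proof}
We first show that every entry $\eta$ lies in one of the groups $\Gamma_j$. Write $\eta=\eta_1\cdots\eta_t$ with $\eta_j\in\Gamma_j$, and suppose that at least two factors differ from $1$. Pass to $(\zeta_1,\dots,\zeta_t,\eta)$ by Lemma \ref{mono}. By Lemma \ref{remove}, delete each $\zeta_j$ for which $\eta_j=1$. We may thus assume that $t\ge2$ and that all $\eta_j\ne1$. Let $J$ be the set of those $j$ for which $\eta_j$ does not generate $\Gamma_j$.

If $J$ is empty, then $\eta$ generates $\Gamma$, and the list is a chain or a loop by Part 1. The orders of the entries of a chain or a loop are totally ordered by divisibility. This is impossible, because $M_1,M_2>1$ are relatively prime.

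If $J$ is nonempty but not all of $\{1,\dots,t\}$, then $\eta$ and the $\zeta_j$ with $j\in J$ form a minimal generating sublist. For $j\in J$ the orders of $\eta$ and $\zeta_j$ are not relatively prime. This contradicts Part 2.

So no $\eta_j$ generates $\Gamma_j$. Let $y$ be the variable of $\eta$, let $m$ be the order of $\eta$, and put
\[
\B=\{Z,\ Zz_1^{M_1},\dots,\ Zz_t^{M_t},\ Zy^m\}.
\]
We list the nonlinear divisors whose weight is an entry of the list.

Consider a divisor of $Z$ or of $Zz_i^{M_i}$, and choose $l\ne i$. The component of its weight in $\Gamma_l$ is $1$ or $\zeta_l$, so its weight is not $\eta$. If the divisor is nonlinear of weight $\zeta_j$, it equals $z_jz_i^{M_i}$. This includes the case $i=j$.

A divisor of $Zy^m$ has the form $z_1^{\epsilon_1}\cdots z_t^{\epsilon_t}y^k$, with $\epsilon_l\in\{0,1\}$ and $0\le k\le m$. The component of its weight in $\Gamma_l$ lies in $\langle\eta_l\rangle$ if and only if $\epsilon_l=0$. If the weight is $\eta$, then all $\epsilon_l$ vanish and $k=1$, so the divisor is linear. If the weight is $\zeta_j$, then $\epsilon_l=[l=j]$ and $\eta^k=1$. So a nonlinear divisor of this weight equals $z_jy^m$.

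The only relations are therefore the $t$ pairs $(z_j,Z/z_j)$. Since $\#\B=t+2$, Lemma \ref{count} gives $\nu\ge2$, a contradiction.

Return to the original list, and let $\Lambda_j$ consist of its entries in $\Gamma_j\setminus\{1\}$. These lists partition the entries different from $1$. Pass to the sublist formed by $\Lambda_j$ and the $\zeta_l$ with $l\ne j$. Deleting these $\zeta_l$ one at a time by Lemma \ref{remove}, we get $\nu(\Lambda_j)=1$. By Part 1, $\Lambda_j$ is a chain or a loop of order $M_j$ beginning with $\zeta_j$.
\end{proof}

\noindent
\textbf{Part 4.} \emph{If $\nu(\Lambda)=1$, then {\rm(e2)} holds.}

\begin{proof}
Let $y_1,\dots,y_k$ be the variables of the entries equal to $1$, and let $E$ be the set of $j$ for which $\Lambda_j$ is a loop. For $j\in E$, let $x_j$ be the variable of the second entry $\zeta_j^{w_j}$ of $\Lambda_j$. Then $w_ja_j=M_j+1$ for an integer $a_j$, and $2\le w_j,a_j<M_j$.

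By Lemma \ref{mono} we may keep only the variables $z_j$, $x_j$ and $y_i$. Put
\[
\B=\{Z\}\cup\{Zy_i:1\le i\le k\}\cup\{(Z/z_j)\,x_j^{a_j}:j\in E\}.
\]
Each entry of the list has at most one nontrivial component in $\Gamma_1\times\dots\times\Gamma_t$. Also $x_j^a$ has nontrivial weight for $1\le a\le a_j$. So a nonlinear divisor of a member of $\B$ whose weight is an entry is either $z_jy_i$, or $x_j^a$ with $2\le a\le a_j$.

The first has weight $\zeta_j$ and cofactor $Z/z_j$. The second has weight $\zeta_j^{aw_j}$, where $w_j<aw_j\le M_j+1$. This weight is an entry only for $a=a_j$, and then it is $\zeta_j$ and the cofactor is again $Z/z_j$.

So $\B$ has at most $t$ relations, and Lemma \ref{count} gives
\[
1\ge1+k+\#E-t.
\]
Hence $k\le t-\#E$, which is the number of chains.
\end{proof}

This completes the proof that (B) implies (A).

\section{Proof of the main theorem: (A) $\Rightarrow$ (B)}\label{S6}

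Let $\Lambda$ be exceptional. By Proposition \ref{red} it suffices to construct an admissible germ with $\omega=1$.

By (e2) we can attach the entries equal to $1$ to distinct chains. This divides $\Lambda$ into $t$ lists that generate groups of pairwise relatively prime orders. Let $F^1,\dots,F^t$ be admissible germs for these lists, in separate variables, and let $F$ be their product. Then
\[
Q(F)_{\gamma_1\cdots\gamma_t}=Q(F^1)_{\gamma_1}\otimes\dots\otimes Q(F^t)_{\gamma_t},
\]
so $\omega(F)=\prod_j\omega(F^j)$. We may therefore treat each list separately.

Let $x_0,\dots,x_l$ be the variables of $\zeta^{d_0},\dots,\zeta^{d_l}$, and put $a_i=d_{i+1}/d_i\ge2$. Call $x_0^{k_0}\cdots x_l^{k_l}$ \emph{standard} if $0\le k_i<a_i$ for all $i$. As the monomial runs over the standard ones, $\sum k_id_i$ takes each value $0,1,\dots,d_{l+1}-1$ exactly once. Since $d_{l+1}\le m+1$, the only standard monomial of weight $\zeta$ is $x_0$.

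\medskip\noindent
\textbf{Part 1.} \emph{A loop has $\nu=1$.}

\begin{proof}
Put $F_0=x_l^{a_l}$, and $F_i=x_{i-1}^{a_{i-1}}$ for $1\le i\le l$. This germ is admissible because $\zeta^{m+1}=\zeta$. The standard monomials form a basis of $Q(F)$, so $\omega(F)=1$.
\end{proof}

\noindent
\textbf{Part 2.} \emph{A chain, with or without an attached entry $1$, has $\nu=1$.}

\begin{proof}
The germs we use are variants of the examples in \cite{QQ}. If no entry is attached, put $u=x_l^{a_l}$. Otherwise let $u$ be the variable of the attached entry. In both cases $u$ is invariant. Put
\[
F_0=x_0u,\qquad F_i=x_{i-1}^{a_{i-1}}-x_iu\quad(1\le i\le l).
\]
If an entry is attached, add the component $x_l^{a_l}-u^2$.

Consider a zero of $F$. If $u\ne0$, we find successively that $x_0=0,\dots,x_l=0$, and then $u=0$, a contradiction. So $u=0$. Then $x_l=0$, and the equations $F_i=0$ give $x_0=\dots=x_{l-1}=0$. Hence $F$ is admissible.

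In $Q(F)$ we may replace $x_i^{a_i}$ by $x_{i+1}u$ for $i<l$, and $x_l^{a_l}$ by $u$ or $u^2$. If $u$ is regarded as a separate letter, each replacement lowers the degree in $x_0,\dots,x_l$. So every monomial equals a power of $u$ times a standard monomial. It follows that $Q(F)_\zeta$ is spanned by the elements $x_0u^j$ with $j\geq0$. Since $x_0u=0$ and $x_0\ne0$ in $Q(F)$, we get $\omega(F)=1$.
\end{proof}

Thus (A) fails for every exceptional spectrum, and Theorem \ref{T1} is proved.

\end{document}
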